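\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SIR}{\mathsf{SIR}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{On the Capacity of Large Gaussian Interference Networks with Path Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the sum capacity of a $K$-user Gaussian interference network on a ring or a $d$-dimensional grid. Every transmitter reaches every receiver, the received power decays with exponent $\alpha>d$, and the Rayleigh fading coefficients are fixed and known to all nodes. The users may cooperate fully in clusters of size $M$ and may code across $D$ independently faded subchannels. It is shown that, once the network is so wide that its farthest clusters are heard below the noise, it is interference limited under every coding scheme, including interference alignment. For flat fading and transmit power $P$, the mean sum capacity per user is $\log(1+\min\{P,M^{\alpha/d-1}\})$ to within a constant gap that does not depend on $K$, $P$ or $M$, and treating out-of-cluster interference as noise achieves this rate. For general $D$ and $P\ge1$, it is within a constant factor of $\min\{\log(1+P),\log(1+M+\log D)\}$, so the gain from alignment is doubly logarithmic in the channel diversity. For real channels, saturation is proved for every gain matrix that obeys the path-loss law. The converse rests on a dimension-free inequality between the estimation errors of many weak interferers and the Fisher information of their sum.
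\end{abstract}

\section{Introduction}

Cellular systems are designed on the premise that they are interference limited: if all transmitters raise their power together, the rate per user soon stops growing. The premise is correct when interference is treated as noise. Whether it is also a property of the channel is a question about the capacity of an interference network with many users.

For two users, Etkin, Tse and Wang \cite{ETW} proved that the Han-Kobayashi scheme \cite{HK} is within one bit of capacity. Constant-gap results for more users require special structure. They cover the many-to-one and one-to-many channels \cite{BPT}, the symmetric channel outside an outage set \cite{OEN}, and channels whose interference is weak enough to be treated as noise \cite{Geng}. Motivated by Wyner's cellular model \cite{Wyner}, Zhou and Yu \cite{ZhouYu} considered $K$ users on a ring in which each receiver hears one neighbor. They found the capacity region to within two bits under weak interference and exactly under strong interference. For fixed symmetric gains, their result gives every user $\frac12\log P-O(1)$, whatever the size of the ring.

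Interference alignment suggests that this unbounded growth survives when all users interfere. Each user can have one half of a degree of freedom on time-varying channels \cite{CJ} and on almost every constant real channel \cite{Motahari}. With unlimited channel diversity, ergodic alignment \cite{Nazer} gives each user about half of its interference-free rate at every power, for any number of users and any path loss. Consequently, no outer bound that is insensitive to channel diversity can show that a network is interference limited.

The evidence for saturation restricts either the channel knowledge or the codes. Lozano, Heath and Andrews \cite{LHA} showed that the spectral efficiency of clustered cooperation saturates when the receivers have to learn the channel or treat out-of-cluster signals as noise. Villacr\'es and Koch \cite{VK} proved saturation in a noncoherent network whose users draw their codebooks from a common distribution. Li and \"Ozg\"ur \cite{LO} bounded the degrees of freedom of linear alignment with finite diversity. These are the closest earlier results. They leave open the case of perfect channel knowledge and arbitrary codes, which is the case in which alignment operates.

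This paper settles that case for networks with power-law path loss that are wide enough for the farthest clusters to be heard below the noise. The contributions are the following. First, for flat fading, the sum capacity per user is determined to within a gap that is independent of the number of users, the power and the size of the cooperating clusters. It is bounded in the power, and treating out-of-cluster interference as noise achieves it to within this gap. Second, the capacity with $D$ independently faded subchannels is determined to within a constant factor. The saturation level grows like $\log\log D$, which reconciles saturation with \cite{CJ} and \cite{Nazer}. Third, for real channels, saturation is shown to hold for all gains, with no exceptional set, and the required width of the network is shown to be of the right order. In particular, the distant links that Wyner-type models omit change the high-power behavior of the capacity.

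The main difficulty is that a sum of many weak interferers need not behave like Gaussian noise. The codes may be tailored to the gains, and the block length tends to infinity with the number of interferers fixed, so the usual central limit theorems do not apply. The key step is an inequality, free of the dimension, which shows that many weak signals smooth their sum in every direction in which they have unresolved detail. In fixed dimension, the passage from local variance to the smoothness of a long convolution is an idea from fractal geometry, due to Hochman \cite{Hochman} and developed by Kittle and Kogler \cite{KK}. Here a coupling replaces their use of the Berry-Esseen theorem. The inequality is applied at all spatial scales through a genie whose noise covariance is optimized against the code, using the relations between information and estimation in \cite{GSV,PV}. Alignment across phases, antennas and subchannels is excluded by a spectral estimate of the type used for dimension expanders and quantum expanders \cite{LZ,Pisier}.

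\section{Channel Model}

Fix an integer $d\ge1$, a path-loss exponent $\alpha>d$, and a constant $\kappa\ge1$. The network has $K=L^d$ sites, indexed by $(\mathbb{Z}/L\mathbb{Z})^d$, and $|u-v|$ is the $\ell_\infty$ distance on this torus. Thus $d=1$ is a ring and $d=2$ is a planar cellular array. Each site has one transmitter and one receiver, which operate on $D$ parallel subchannels:
\begin{equation}
Y_u^f=\sum_{v}h_{uv}^fX_v^f+Z_u^f,\qquad f=1,\dots,D.
\end{equation}
The noises are i.i.d.\ $\mathcal{CN}(0,1)$. The gains $h_{uv}^f\sim\mathcal{CN}(0,\sigma_{uv}^2)$ are independent, with
\begin{equation}\label{pathloss}
\kappa^{-1}(1+|u-v|)^{-\alpha}\le\sigma_{uv}^2\le\kappa(1+|u-v|)^{-\alpha}.
\end{equation}
The factor $\kappa$ allows for other cell shapes and for bounded shadowing. The gains are drawn once, stay fixed, and are known to all nodes before the codes are designed. Flat fading is the case $D=1$.

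The torus is partitioned into cubes of side $b$, called \emph{clusters}, each with $M=b^d$ sites. Both $b$ and $L$ are powers of two, with $b\le L$. The transmitters of a cluster encode jointly, under a total average power constraint of $MDP$ per channel use, and its receivers decode jointly. Different clusters have independent messages and do not cooperate. The case $M=1$ is the ordinary $K$-user interference channel.

Let $C_{sum}$ be the sum capacity for the realized gains. The quantity of interest is the mean sum capacity per user and subchannel,
\begin{equation}
C=\frac{\E[C_{sum}]}{KD}.
\end{equation}
Define
\begin{equation}
\SIR=M^{\alpha/d-1}=b^{\alpha-d},\qquad \Lambda=2+\frac{\log D}{M}.
\end{equation}
Up to a constant factor, $\SIR$ is the ratio of signal to out-of-cluster interference at a typical site. The network is said to be in the \emph{extended regime} if
\begin{equation}\label{extended}
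MP\le L^{\alpha},
\end{equation}
that is, if the power received from the farthest cluster is at most of the order of the noise. For given $P$ and $M$, every sufficiently large network is in this regime.

Logarithms are natural, and $\|A\|$ is the operator norm of a matrix $A$. The letter $c$ denotes a positive constant that depends only on $(d,\alpha,\kappa)$ and may change from one occurrence to the next.

\section{Within a Constant Gap of the Sum Capacity in the Extended Regime}

\subsection{Achievable Rate}

Let $R_{\mathrm{TIN}}$ be the mean rate per user and subchannel when all sites send independent Gaussian codewords of power $P$ on every subchannel, and each cluster decodes its own signals while treating all others as noise. This scheme needs cooperation only among the receivers.

\begin{theo}\label{inner_theo}
For all values of the parameters,
\begin{equation}
C\ge R_{\mathrm{TIN}}\ge\log\left(1+\min\{P,\SIR\}\right)-c.
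\end{equation}
\end{theo}

\begin{IEEEproof}
Fix a cluster and a subchannel. Let $H$ be the $M\times M$ in-cluster channel matrix, and let $\Sigma$ be the covariance of the noise plus the out-of-cluster interference. The rate of the cluster is
\[
\log\det(\Sigma+PHH^*)-\log\det\Sigma\ \ge\ M\log P+\log|\det H|^2-\log\det\Sigma .
\]
The determinant of $H$ is affine in each diagonal entry, with a principal minor as coefficient. Also, $\E\log|xe^{\mathrm{i}\phi}+y|\ge\log|x|$ for a uniform phase $\phi$. Removing the diagonal entries one at a time gives $\E\log|\det H|^2\ge\sum_u\E\log|h_{uu}|^2\ge-cM$.

Let $t_u\in[1,b]$ be the depth of site $u$ in its cube, with $t_u=1$ on the boundary. Since $\alpha>d$,
\begin{equation}\label{tail}
\sum_{v:\,|u-v|\ge t}\sigma_{uv}^2\le c\,t^{d-\alpha},\qquad t\ge1 .
\end{equation}
The inequalities of Hadamard and Jensen then give
\[
\E\log\det\Sigma\le\sum_u\log(1+cP\,t_u^{d-\alpha})\le M\log\left(1+\frac{cP}{\SIR}\right)+(\alpha-d)\sum_u\log\frac{b}{t_u}.
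\]
The fraction of sites with $t_u\le xb$ is at most $2dx$, so the last sum is at most $2dM$. Hence $R_{\mathrm{TIN}}\ge\log\min\{P,\SIR\}-c$. The claim follows because $R_{\mathrm{TIN}}\ge0$.
\end{IEEEproof}

\subsection{Sum Capacity Outer Bound}

\begin{theo}\label{outer_theo}
For all values of the parameters, $C\le\log(1+P)+c$ and
\begin{equation}\label{outer}
C\le\log\SIR+c\log\Lambda+\log\left(1+\frac{MP}{L^{\alpha}}\right).
\end{equation}
\end{theo}

The proof combines three lemmas. For a finitely supported random vector $X$ in $\R^N$ and an independent standard Gaussian vector $Z$, define
\begin{equation}
\Gamma(X)=\E[\Cov(X\mid X+Z)],\qquad J(X)=I-\Gamma(X).
\end{equation}
Both matrices lie between $0$ and $I$. The error covariance $\Gamma(X)$ is large in the directions in which $X$ has detail that the noise hides. The matrix $J(X)$ is the Fisher information matrix of $X+Z$. When $X$ is interference, $J(X)$ is large in the directions in which $X$ leaves room for another signal at the noise level. The first lemma states that many weak interferers leave little room in the directions in which they have detail.

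\begin{lemma}\label{smooth_lemma}
Let $X_1,\dots,X_k$ be independent, finitely supported random vectors in $\R^N$, and let $A_1,\dots,A_k$ be $N\times N$ matrices with $\|A_j\|\le1$. Let $0<\delta\le1$, $k\ge\delta^{-4}$, and $W=\delta\sum_jA_jX_j$. Then
\begin{equation}
\frac1k\sum_{j=1}^k\tr\left(J(W)\,A_j\Gamma(X_j)A_j^T\right)\le22\,N\delta^{1/3}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app_smooth}.
\end{IEEEproof}

The lemma needs no power constraint and no relation between $k$ and $N$. It therefore applies to codes of any power and any block length.

Now fix the gains and a code of block length $n$, and index the clusters by $i,j$. Write all signals in real coordinates, scaled so that the noise is standard Gaussian. With $q=2MD$ and $N=qn$, the codewords $X_j\in\R^N$ are independent and finitely supported, $\E\|X_j\|^2\le NP$, and
\begin{equation}
Y_i=H_{ij}X_j\big|_{j=i}+W_i+Z_i,\qquad W_i=\sum_{j\ne i}H_{ij}X_j .
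\end{equation}
Here $H_{ij}$ is a real $q\times q$ matrix that acts in the same way at each time.

Let $\mathcal{A}$ be the algebra of real $N\times N$ matrices that act on the time index alone, through a complex $n\times n$ matrix that may depend on the subchannel but not on the site. Its elements commute with every $H_{ij}$ and $H_{ij}^T$. Let $U$ act on the sites by an independent Haar unitary matrix in each subchannel, and put $\Pi\Gamma=\E[U\Gamma U^T]$. Since $\mathcal{A}$ consists of the matrices that commute with all such $U$, the map $\Pi$ is the orthogonal projection onto $\mathcal{A}$ for the trace inner product. It preserves positivity, the trace and the identity.

Let $Z_\Omega$ denote independent Gaussian noise of covariance $\Omega$. For a set $Q$ of clusters and $\gamma>0$, define
\begin{equation}\label{potential}
F_Q(\gamma)=\min_{\Omega\in\mathcal{A},\ \Omega\succeq I}\ \sum_{i\in Q}\Big[I(X_i;\gamma X_i+Z_\Omega)+h(W_i+Z_\Omega)-h(W_i+Z_I)\Big].
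\end{equation}
The first term is what a genie with gain $\gamma$ and noise $Z_\Omega$ reveals about a codeword. The remaining terms are the price of raising the receiver noise to $\Omega$. The minimum is attained, because the objective is continuous and $h(W_i+Z_\Omega)\ge h(Z_\Omega)\to\infty$ as $\|\Omega\|\to\infty$.

\begin{lemma}\label{potential_lemma}
Let $Q$ contain $k$ clusters.
\begin{enumerate}
\item[(a)] $F_Q(\gamma)\le\frac{kN}{2}\log(1+\gamma^2P)$.
\item[(b)] If $Q$ is partitioned into sets $Q'$, then $\sum_{Q'}F_{Q'}(\gamma)\le F_Q(\gamma)$.
\item[(c)] $I(X_i;Y_i)\le F_{\{i\}}(\gamma)+\frac n2\log\det(I_q+\gamma^{-2}H_{ii}H_{ii}^T)$.
\item[(d)] $F_Q$ is Lipschitz in $\log\gamma$. At a point of differentiability, let $\Omega$ be a minimizer, and put $\Gamma_j=\Gamma(\gamma\Omega^{-1/2}X_j)$ and $J_i=J(\Omega^{-1/2}W_i)$. Then
\begin{equation}\label{slope}
\left(\frac{1}{kN}\frac{dF_Q}{d\log\gamma}\right)^2\le\frac{1}{k^2N}\sum_{i,j\in Q}\tr(J_i\,\Pi\Gamma_j)\le1 .
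\end{equation}
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app_potential}.
\end{IEEEproof}

Lemma~\ref{smooth_lemma} controls $\Gamma_j$ as seen through the actual channel, whereas (\ref{slope}) involves its average $\Pi\Gamma_j$. Vector-space alignment exploits precisely the difference between the two. The third lemma bounds this difference for all codes at once.

\begin{lemma}\label{mixing_lemma}
For $1\le i,j\le k$, let $A_{ij}$ be the real form of a complex block-diagonal matrix with $D$ blocks of size $M\times M$. Suppose that all entries of all blocks are independent circularly symmetric Gaussians of variance at most $1/M$. Define the deterministic linear maps $\mathcal{E}_{ij}(\Gamma)=\E[A_{ij}\Gamma A_{ij}^T]$ on $N\times N$ matrices.
\begin{enumerate}
\item[(a)] If the entries of the blocks of $A_{ij}$ have variance at least $\theta/M$, then $\mathcal{E}_{ij}(\Gamma)\succeq\theta\,\Pi\Gamma$ for all $\Gamma\succeq0$.
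\item[(b)] $\E\|A_{ij}\|^4\le c\Lambda^2$.
\item[(c)] There is a function $\mu$ of the matrices $A_{ij}$ alone, with $\E\mu\le c\Lambda k^{-1/4}$, such that for every $n$ and all $0\preceq J_i,\Gamma_j\preceq I$,
\begin{equation}
\left|\frac{1}{k^2N}\sum_{i,j}\tr\left(J_i\left[A_{ij}\Gamma_jA_{ij}^T-\mathcal{E}_{ij}(\Gamma_j)\right]\right)\right|\le\mu .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app_mixing}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{outer_theo}]
By Jensen's inequality and (\ref{tail}),
\begin{equation}\label{direct}
\frac1q\E\log\det(I_q+\gamma^{-2}H_{ii}H_{ii}^T)\le\log(1+c\gamma^{-2}).
\end{equation}
The bound $C\le\log(1+P)+c$ follows from Fano's inequality and Lemma~\ref{potential_lemma}(a),(c) with $\gamma=1$.

To prove (\ref{outer}), we start with one genie covariance for the whole network and a gain $\gamma$ as weak as the weakest link. We then raise $\gamma$ while splitting the network into smaller cubes, and show that $F$ grows very little along the way.

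\emph{Step 1: Scales.} Write $L=2^{s}b$, and define
\[
\gamma(r)=\sqrt{\kappa M}\,r^{-\alpha/2},\qquad \gamma_\ell=\gamma(2^\ell b),\quad 0\le\ell\le s .
\]
For $0\le\ell<s$, put
\[
a_\ell=\min\left\{\left\lfloor\frac{\ell}{4\alpha}\right\rfloor,\ s-\ell-1\right\},\qquad\rho_\ell=2^{\ell+1+a_\ell}\,b .
\]
The sides $\rho_\ell$ are nondecreasing and at most $L$, so the partitions $\mathcal{Q}_\ell$ of the torus into dyadic cubes of side $\rho_\ell$ are nested. A cube is identified with the set of clusters in it.

\emph{Step 2: One cube.} Fix $\ell$ with $a_\ell\ge1$ and a cube $Q\in\mathcal{Q}_\ell$. Write $\rho=\rho_\ell$, and let $k=(\rho/b)^d$ be the number of clusters in $Q$. Set
\[
\lambda=2^{a_\ell},\qquad\eta=\lambda^{-1/30},\qquad\beta=\lambda^{\alpha/30},\qquad\theta=\kappa^{-2}\eta^{\alpha}.
\]
Note that $k\ge2^\ell\ge\lambda^{4\alpha}$ and $b/\rho\le\eta$.

Call a pair $(i,j)$ of clusters in $Q$ \emph{far} if their distance is at least $\eta\rho$. The fraction of pairs that are not far is at most $(2\eta+3b/\rho)^d\le5^d\eta$. By (\ref{pathloss}), the gains of a far pair have variances between $\theta\sigma_*^2$ and $\sigma_*^2=\kappa(\eta\rho)^{-\alpha}$. Put $A_{ij}=H_{ij}/(\sqrt M\sigma_*)$ for far pairs and $A_{ij}=0$ for the others. These matrices satisfy the hypothesis of Lemma~\ref{mixing_lemma}.

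Let $\gamma=\gamma(r)$ with $2^\ell b\le r\le2^{\ell+1}b$, and let $\Omega,\Gamma_j,J_i$ be as in Lemma~\ref{potential_lemma}(d). Define
\[
\delta=\frac{\beta\sqrt M\sigma_*}{\gamma}=\lambda^{\alpha/20}\left(\frac r\rho\right)^{\alpha/2}.
\]
Since $\lambda\le\rho/r\le2\lambda$, we have $\delta\le\lambda^{-9\alpha/20}$ and $\delta^{-4}\le(2\lambda)^{2\alpha}\le k$. For a far pair,
\[
\Omega^{-1/2}H_{ij}X_j=\delta\,(A_{ij}/\beta)\,(\gamma\Omega^{-1/2}X_j).
\]
For each $i$, apply Lemma~\ref{smooth_lemma} to the vectors $\gamma\Omega^{-1/2}X_j$, $j\in Q$, using the matrix $A_{ij}/\beta$ if $\|A_{ij}\|\le\beta$ and the zero matrix otherwise. The rest of the interference at receiver $i$ is independent of these terms and can only decrease the Fisher information. Each omitted term satisfies $\tr(J_iA_{ij}\Gamma_jA_{ij}^T)\le N\|A_{ij}\|^2\le N\beta^{-2}\|A_{ij}\|^4$. Therefore
\begin{equation}\label{actual}
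\frac{1}{k^2N}\sum_{i,j\in Q}\tr(J_iA_{ij}\Gamma_jA_{ij}^T)\le22\beta^2\lambda^{-3\alpha/20}+\frac{1}{\beta^2k^2}\sum_{i,j\in Q}\|A_{ij}\|^4 .
\end{equation}

Use Lemma~\ref{mixing_lemma}(a),(c) for the far pairs, and $\tr(J_i\Pi\Gamma_j)\le N$ for the others. With (\ref{actual}), this bounds the middle term of (\ref{slope}) by
\[
\xi_Q=5^d\eta+\frac1\theta\left[22\beta^2\lambda^{-3\alpha/20}+\frac{1}{\beta^2k^2}\sum_{i,j\in Q}\|A_{ij}\|^4+\mu\right].
\]
The quantity $\xi_Q$ depends on the gains, but not on the code, on $n$, or on $r$. By Lemma~\ref{mixing_lemma}(b),(c),
\begin{equation}\label{xi}
\E\xi_Q\le c\left(\lambda^{-1/30}+\lambda^{-\alpha/20}+\Lambda^2\lambda^{-\alpha/30}+\Lambda\lambda^{\alpha/30-\alpha}\right)\le c\Lambda^2\lambda^{-1/30}.
\end{equation}

\emph{Step 3: Summing over scales.} Let $\epsilon_\ell$ be the average of $\min\{1,\sqrt{\xi_Q}\}$ over $Q\in\mathcal{Q}_\ell$, and let $\epsilon_\ell=1$ if $a_\ell=0$. Integrating (\ref{slope}) gives
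\[
\sum_{Q\in\mathcal{Q}_\ell}\left[F_Q(\gamma_\ell)-F_Q(\gamma_{\ell+1})\right]\le\frac{KN}{M}\cdot\frac{\alpha\log2}{2}\,\epsilon_\ell .
\]
Chain these inequalities by Lemma~\ref{potential_lemma}(b). Apply part (c) at $\gamma_0$, and part (a) to the whole network at $\gamma_s$. Since $KN/M=2KDn$, the result is
\begin{equation}\label{pointwise}
\frac{1}{KDn}\sum_iI(X_i;Y_i)\le\frac{M}{Kq}\sum_i\log\det(I_q+\gamma_0^{-2}H_{ii}H_{ii}^T)+\log(1+\gamma_s^2P)+\alpha\log2\sum_{\ell<s}\epsilon_\ell .
\end{equation}
The right side does not depend on the code or on $n$. By Fano's inequality, it is an upper bound on $C_{sum}/(KD)$.

Finally, take expectations. Since $\gamma_0^2=\kappa/\SIR$, the first term contributes at most $\log\SIR+c$, by (\ref{direct}). In the second term, $\gamma_s^2=\kappa M/L^\alpha$. For the third, (\ref{xi}) gives $\E\epsilon_\ell\le\min\{1,c\Lambda2^{-a_\ell/60}\}$. Each integer occurs at most $4\alpha+2$ times among the $a_\ell$, so $\sum_\ell\E\epsilon_\ell\le c\log\Lambda$. The additive constants are absorbed into $c\log\Lambda$, because $\Lambda\ge2$. This proves (\ref{outer}).
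\end{IEEEproof}

\subsection{Sum Capacity to Within a Constant Gap}

\begin{theo}\label{gap_theo}
Suppose that the network is in the extended regime and that $\log D\le M$, which includes flat fading. Then
\begin{equation}
\left|C-\log\left(1+\min\{P,M^{\alpha/d-1}\}\right)\right|\le c
\qquad\text{and}\qquad 0\le C-R_{\mathrm{TIN}}\le c,
\end{equation}
where $c$ does not depend on $K$, $P$, $M$ or $D$.
\end{theo}

\begin{IEEEproof}
Here $\Lambda\le3$, and the last term of (\ref{outer}) is at most $\log2$. Hence Theorem~\ref{outer_theo} gives $C\le\min\{\log(1+P),\log\SIR\}+c$. Compare this with Theorem~\ref{inner_theo}.
\end{IEEEproof}

The gap for the realized gains is nonnegative, so it exceeds $cx$ with probability at most $1/x$. For fixed $M$, the theorem shows that $\limsup_{K\to\infty}C$ is bounded uniformly in $P$. A large network therefore has zero degrees of freedom per user, in contrast with the value $\frac12$ for the one-neighbor ring of \cite{ZhouYu}. Each doubling of the cluster size raises the saturation level by $\alpha/d-1$ bits, up to an error that stays bounded over any number of doublings.

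\section{Sum Capacity with Channel Diversity}

Theorem~\ref{gap_theo} shows that diversity is worth at most a constant until $D$ is exponential in the cluster size. Beyond that point, alignment can raise the saturation level, and Theorem~\ref{outer_theo} gives the correct order of the gain.

\begin{theo}\label{diversity_theo}
In the extended regime, for $P\ge1$ and all $M$ and $D$,
\begin{equation}
\frac1c\ \le\ \frac{C}{\min\left\{\log(1+P),\ \log(1+M+\log D)\right\}}\ \le\ c .
\end{equation}
\end{theo}

\begin{IEEEproof}
\emph{Converse}: Both $\log\SIR$ and $\log\Lambda$ are at most $c\log(1+M+\log D)$, and both terms of the minimum are at least $\log2$. The upper bound thus follows from Theorem~\ref{outer_theo}.

\emph{Achievability}: Appendix~\ref{app_align} applies ergodic alignment \cite{Nazer} to nearby users only, and shows that
\begin{equation}\label{aligned}
C\ge c^{-1}\min\{\log P,\ \log(1+\log D)\}-c .
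\end{equation}
Let $x=\min\{\log P,\max\{\log M,\log(1+\log D)\}\}$. Theorem~\ref{inner_theo} and (\ref{aligned}) give $C\ge x/c-c$. Also $C\ge1/c$, by treating all interference as noise at unit power and using (\ref{tail}) and Jensen's inequality. A convex combination of the two bounds yields $C\ge(1+x)/c$. The minimum in the theorem is at most $x+\log2$, which completes the proof.
\end{IEEEproof}

Thus a rate of $R$ per user and subchannel, for large $R$, requires either clusters of size exponential in $R$ or a diversity that is doubly exponential in $R$.

\section{Real Channels with Arbitrary Gains}

Some assumption on the phases is necessary for complex channels. If all cross gains are real and all direct gains are imaginary, real inputs give each user $\frac12\log P-O(1)$. For real channels, no randomness is needed.

\begin{theo}\label{real_theo}
Consider the real channel $Y_u=\sum_vh_{uv}X_v+Z_u$, with $\mathcal{N}(0,1)$ noise, power constraint $P$, and $M=D=1$. For every gain matrix such that $h_{uv}^2$ lies within the bounds in (\ref{pathloss}),
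\begin{equation}\label{realbound}
\frac{C_{sum}}{K}\le\frac12\log\left(1+\frac{P}{L^\alpha}\right)+c .
\end{equation}
Conversely, if $\kappa\ge9$ and $P\ge L^\alpha$, some such matrix has $C_{sum}/K\ge\frac14\log(P/L^\alpha)-c$.
\end{theo}

\begin{IEEEproof}
Repeat the proof of Theorem~\ref{outer_theo} with $q=1$, with $\mathcal{A}$ the algebra of all real $n\times n$ matrices, and with $\Pi$ the identity map. Lemma~\ref{potential_lemma} holds with the same proof. Each $A_{ij}$ is now a fixed scalar, with $\theta\le A_{ij}^2\le1$ for far pairs. The conclusions of Lemma~\ref{mixing_lemma} are then immediate, with $\mathcal{E}_{ij}(\Gamma)=A_{ij}^2\Gamma$, $\mu=0$ and $\Lambda=2$. The analogue of (\ref{pointwise}) bounds $\frac{2}{Kn}\sum_iI(X_i;Y_i)$, which gives (\ref{realbound}).

The second claim uses lattice alignment in the manner of \cite{BPT,Motahari}. Let $g=L^{-\alpha/2}$ and $T=\lfloor(g^2P)^{1/4}\rfloor$. Obtain $h_{uv}$ by rounding $(1+|u-v|)^{-\alpha/2}$ up to a multiple of $g$, and then add $g/T$ to each direct gain. This multiplies each gain by a factor between $1$ and $3$. Transmitter $v$ sends $\sqrt P\,m_v/T$, with $m_v$ uniform on $\{0,\dots,T-1\}$. Then $T^2Y_u/(g\sqrt P)$ is the sum of $m_u$, a multiple of $T$, and Gaussian noise of variance at most one. Rounding and reducing modulo $T$ gives each user a rate of at least $\log T-c$.
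\end{IEEEproof}

For real channels, the condition $P=O(L^\alpha)$ is therefore both sufficient and necessary for the sum capacity per user to be bounded uniformly over the gains.

\section{Conclusion}

This paper shows that a large Gaussian interference network with power-law path loss and finite channel diversity is interference limited, even with perfect channel knowledge and arbitrary codes. For flat fading, treating out-of-cluster interference as noise is within a constant gap of the sum capacity per user, at every cluster size. Cooperation raises the saturation level logarithmically, and diversity raises it doubly logarithmically.

The constants are far from optimized, so the results describe scaling and do not rule out useful gains from alignment at practical powers. The proof also relies on the clusters being disjoint. The case of overlapping clusters remains open, as does the behavior of randomly faded networks at powers above the extended regime.

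\appendix

\subsection{Proof of Lemma~\ref{smooth_lemma}}\label{app_smooth}

Write $\Gamma_j=\Gamma(X_j)$, $J=J(W)$, and $B=\frac1k\sum_jA_j\Gamma_jA_j^T$, so that $0\preceq B\preceq I$. Set
\[
m=\lceil\delta^{-4/3}\rceil\le k,\qquad t=\frac{1}{\delta m}\le1 .
\]
Then $m\le2\delta^{-4/3}$ and $m^2t^4\le m$. Append fewer than $m$ terms with $A_j=0$ so that $m$ divides $k$. This reduces $B$ by a factor of at most two, so it suffices to prove $\tr(JB)\le11N\delta^{1/3}$ in this case. Split the indices into groups $\mathcal{I}_1,\dots,\mathcal{I}_m$ of size $k/m$.

The idea is to approximate a Gaussian vector by a sum of $m$ correlated copies of the inputs, and to hide each copy behind one group of actual inputs. Facts (F1)--(F5) are listed in Appendix~\ref{app_facts}.

\emph{Step 1: The coupling.} Let $E_1,\dots,E_k,G,G_1,\dots,G_m$ be standard Gaussian vectors, and let $j_a$ be uniform on $\mathcal{I}_a$. These variables are independent of each other and of the inputs. Put $U_j=X_j+\sqrt2E_j$ and $\mathcal{U}=(U_1,\dots,U_k,j_1,\dots,j_m)$. For each $a$, write $j=j_a$ and proceed as follows, with fresh randomness for each draw.
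\begin{enumerate}
\item Draw $X_a^\circ$ from the conditional law of $X_j$ given $U_j$.
\item Set $Z_a=tA_j^TG+(I-t^2A_j^TA_j)^{1/2}G_a$ and $U_a^\circ=X_a^\circ+\sqrt2Z_a$.
\item Draw $X_a'$ from the conditional law of $X_a^\circ$ given $(j_a,U_j,U_a^\circ)$, and set $V_a=X_a'-U_j$.
\end{enumerate}
The vector $Z_a$ is standard Gaussian and independent of $(\mathcal{U},X_a^\circ)$. Given $\mathcal{U}$, the vector $X_a'$ has the conditional law of $X_j$ given $U_j$, and $\mathcal{V}=(G,V_1,\dots,V_m)$ is independent of $(X_1,\dots,X_k)$.

Condition on $j_a=j$. Then $V_a$ has the law of $-\sqrt2E_j$, so it is centered and $\E\|V_a\|^2=2N$. The vectors $U_j$ and $U_a^\circ$ are observations of $X_a^\circ$ in independent noises of variance two, and are together equivalent to one observation in unit noise. Hence $\hat X=\E[X_a^\circ\mid U_j,U_a^\circ]$ has error covariance $\Gamma_j$. The error is orthogonal to $U_a^\circ$, which gives
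\[
0=\E\left[(X_a^\circ-\hat X)(X_a^\circ+\sqrt2Z_a)^T\right]=\Gamma_j-\sqrt2\,\E[\hat XZ_a^T].
\]
Therefore $\E[V_aZ_a^T]=\Gamma_j/\sqrt2$. It follows that $\E[V_a\mid Z_a]$ equals $\Gamma_jZ_a/\sqrt2$ plus a remainder that is orthogonal to all affine functions of $Z_a$ and has second moment at most $2N$. Given $Z_a$, the vector $V_a$ is independent of $G$. By (F3),
\[
\E[A_jV_a\mid G,\,j_a=j]=\frac{t}{\sqrt2}A_j\Gamma_jA_j^TG+e_j(G),\qquad\E\|e_j(G)\|^2\le2Nt^4 .
\]

Define
\[
e=\sum_{a=1}^mA_{j_a}V_a-\frac{tm}{\sqrt2}BG .
\]
Its conditional mean given $G$ is $\frac mk\sum_je_j(G)$. The $m$ summands are independent given $G$, because they use disjoint groups. Consequently,
\begin{equation}\label{error}
\E\|e\|^2\le2Nm^2t^4+2Nm\le4Nm .
\end{equation}

\emph{Step 2: The Gaussian vector is hidden.} Let $Z'$ be independent Gaussian noise of covariance $I-B^2/2\succeq I/2$. Write it as a sum of independent Gaussian vectors $Z_0'+Z_1'+\dots+Z_m'+Z''$, where $Z_0'$ has covariance $I/4$ and $Z_1',\dots,Z_m'$ have covariance $I/(4m)$. Put
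\[
S_a=\delta\sum_{j\in\mathcal{I}_a}A_jX_j,\qquad O_a=\delta A_{j_a}V_a+S_a+Z_a',\qquad O_0=Z_0'-\delta e .
\]
Since $\delta tm=1$, we have $W+Z'+BG/\sqrt2=O_0+O_1+\dots+O_m+Z''$. The vector $G$ is independent of $\mathcal{U}$, and $O_0,\dots,O_m$ are independent given $(\mathcal{V},\mathcal{U})$. By data processing and (F5),
\begin{equation}\label{split}
I\left(G;W+Z'+BG/\sqrt2\right)\le I(\mathcal{V};O_0\mid\mathcal{U})+\sum_{a=1}^mI(V_a;O_a\mid\mathcal{U}).
\end{equation}

The first term is at most $h(O_0)-h(Z_0')\le2\delta^2\E\|e\|^2\le16N\delta^{2/3}$, by (\ref{error}).

For the other terms, let $U=(U_1,\dots,U_k)$ and condition on $j_a=j$. Removing the independent summand $\delta A_jX_j$ from $O_a$ can only increase the information about $V_a$. Given $U$, what remains is a translate of $S_a+Z_a'$ with $X_j$ replaced by its copy $X_a'$. Hence
\[
I(V_a;O_a\mid\mathcal{U})\le\frac mk\sum_{j\in\mathcal{I}_a}I(X_j;S_a+Z_a'\mid U)\le\frac mk\,I(X_{\mathcal{I}_a};S_a+Z_a'\mid U),
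\]
where the last step is (F5). Subtracting $\delta\sum_{j\in\mathcal{I}_a}A_jU_j$ from $S_a+Z_a'$ leaves a Gaussian vector of covariance at most $\frac{1}{4m}(1+8\delta^2k)I$. The last mutual information is therefore at most $\frac N2\log(1+8\delta^2k)$. Using $\log(1+y)\le3y^{1/3}$ and $k\ge\delta^{-4}$, we obtain
\[
\sum_{a=1}^mI(V_a;O_a\mid\mathcal{U})\le3Nm^2\delta^{2/3}k^{-2/3}\le12N\delta^{2/3}.
\]
Thus the left side of (\ref{split}) is at most $28N\delta^{2/3}$.

\emph{Step 3: Fisher information.} The left side of (\ref{split}) equals $h(W+Z_I)-h(W+Z')$. Integrate (F2) along the segment from $I-B^2/2$ to $I$. By (F1), the Fisher information matrix is at least $J$ on this segment, so the difference is at least $\frac14\tr(B^2J)$. By the Cauchy-Schwarz inequality,
\[
\tr(JB)^2\le\tr(J)\,\tr(B^2J)\le112N^2\delta^{2/3},
\]
and hence $\tr(JB)\le11N\delta^{1/3}$.

\subsection{Proof of Lemma~\ref{potential_lemma}}\label{app_potential}

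Part (a) follows by taking $\Omega=I$. Part (b) follows by using a minimizer for $Q$ in each $Q'$.

For (c), let $\Omega$ be a minimizer for $\{i\}$. Since $\Omega\succeq I$ and $W_i$ is independent of $X_i$,
\begin{align*}
I(X_i;Y_i)&\le h(H_{ii}X_i+W_i+Z_\Omega)-h(W_i+Z_I)\\
&\le I(X_i;H_{ii}X_i+Z_\Omega)+h(W_i+Z_\Omega)-h(W_i+Z_I).
\end{align*}
Give the genie signal $\gamma X_i+Z_\Omega'$, where $Z'_\Omega$ is an independent copy of $Z_\Omega$. Then
\[
I(X_i;H_{ii}X_i+Z_\Omega)\le I(X_i;\gamma X_i+Z_\Omega')+h(Z_\Omega-\gamma^{-1}H_{ii}Z_\Omega')-h(Z_\Omega).
\]
The difference of the entropies is $\frac n2\log\det(I_q+\gamma^{-2}H_{ii}H_{ii}^T)$, because $\Omega^{1/2}$ commutes with $H_{ii}$ and $H_{ii}^T$.

For (d), fix $\Omega$. By (F2), the derivative of the objective in (\ref{potential}) with respect to $\log\gamma$ is $\sum_{j\in Q}\tr\Gamma_j$, which lies in $[0,kN]$. Hence $F_Q$ is Lipschitz in $\log\gamma$. Wherever its derivative exists, it equals this sum evaluated at a minimizer.

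Let $\bar\Gamma$ and $\bar J$ be the averages of $\Gamma_j$ and $J_i$ over $Q$, and put $\Delta=\Pi\bar\Gamma\succeq0$. The covariance $\Omega^{1/2}(I+x\Delta)\Omega^{1/2}$ is feasible in (\ref{potential}) for all $x\ge0$. By (F2), the derivative of the objective at $x=0$ is $\frac k2\tr(\Delta(\bar J-\bar\Gamma))$, and it is nonnegative because $\Omega$ is a minimizer. Therefore
\[
\frac{(\tr\bar\Gamma)^2}{N}=\frac{(\tr\Delta)^2}{N}\le\tr\Delta^2=\tr(\Delta\bar\Gamma)\le\tr(\Delta\bar J)\le N,
\]
which is (\ref{slope}).

\subsection{Proof of Lemma~\ref{mixing_lemma}}\label{app_mixing}

For (a), write $A_{ij}=A'+A''$ with independent centered Gaussian summands, where the blocks of $A'$ have i.i.d.\ entries of variance $\theta/M$. Then $\mathcal{E}_{ij}(\Gamma)\succeq\E[A'\Gamma A'^T]$. The right side lies in $\mathcal{A}$, by unitary invariance. Every $\Delta\in\mathcal{A}$ commutes with $A'$, and $\E[A'^TA']=\theta I$, so $\tr(\Delta\,\E[A'\Gamma A'^T])=\theta\tr(\Delta\Gamma)$. Hence $\E[A'\Gamma A'^T]=\theta\,\Pi\Gamma$.

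For (b), Jensen's inequality allows all variances to be raised to $1/M$. Let $G$ be one block and let $p=\lceil2+\log D\rceil$. By (F4),
\[
\E\|A_{ij}\|^4\le\left(D\,\E\|G\|^{2p}\right)^{2/p}\le c\,(1+p/M)^2\le c\Lambda^2 .
\]

For (c), let $\mathcal{B}(A,A')$ be the $k\times k$ block matrix with blocks $A_{ij}\otimes A_{ij}'$ of size $q^2\times q^2$, and define
\[
\mu=\frac1k\left\|\mathcal{B}(A,A)-\E\,\mathcal{B}(A,A)\right\| .
\]
The map $(\Gamma_j)_j\mapsto\big(\sum_j[A_{ij}\Gamma_jA_{ij}^T-\mathcal{E}_{ij}(\Gamma_j)]\big)_i$ is this centered matrix tensored with the identity on the two time indices. Its norm for the trace inner product is thus $k\mu$, for every $n$. Since $\sum_j\tr\Gamma_j^2$ and $\sum_i\tr J_i^2$ are at most $kN$, the inequality in (c) follows.

To bound $\E\mu$, let $A'$ be an independent copy of $A$. The arrays $A^\pm=(A\pm A')/\sqrt2$ are again independent copies of $A$, and
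\[
\mathcal{B}(A,A)-\mathcal{B}(A',A')=\mathcal{B}(A^+,A^-)+\mathcal{B}(A^-,A^+).
\]
Jensen's inequality gives $k\,\E\mu\le2\,\E\|\mathcal{B}(A,A')\|$. The real form of a complex matrix is unitarily equivalent to the direct sum of that matrix and its conjugate. So $\mathcal{B}(A,A')$ is unitarily equivalent to a direct sum of $4D^2$ matrices of the form $T=[G_{ij}\otimes G_{ij}']_{i,j}$. Here the $M\times M$ matrices $G_{ij},G'_{ij}$ have independent circularly symmetric Gaussian entries of variance at most $1/M$.

We now use a moment comparison in the style of \cite{Pisier}. By Wick's formula, $\E\tr(TT^*)^p$ is a polynomial in the variances with nonnegative coefficients, so we may take all variances to be $1/M$. For $w=(i_1,j_1,\dots,i_p,j_p)$, let
\[
G_w=G_{i_1j_1}G_{i_2j_1}^*\cdots G_{i_pj_p}G_{i_1j_p}^* .
\]
Wick's formula and H\"older's inequality give $0\le\E\tr G_w\le M\,\E\|G_{11}\|^{2p}$. With $\mathbf{G}=[G_{ij}]_{i,j}$, a matrix of size $kM\times kM$, we obtain
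\[
\E\tr(TT^*)^p=\sum_w(\E\tr G_w)^2\le M\,\E\|G_{11}\|^{2p}\;\E\tr(\mathbf{G}\mathbf{G}^*)^p\le kM^2\,\E\|G_{11}\|^{2p}\,\E\|\mathbf{G}\|^{2p}.
\]
Take $p=\lceil\log(4kMD)\rceil$, so that $(4kM^2D^2)^{1/(2p)}\le e$. By (F4),
\[
k\,\E\mu\le c\left(1+\sqrt{p/M}\right)\left(\sqrt k+\sqrt{p/M}\right)\le c\sqrt k\,(\Lambda+\log k)\le c\Lambda k^{3/4}.
\]

\subsection{Proof of the Alignment Bound (\ref{aligned})}\label{app_align}

Let $w\le L$ be a power of two. We first show that, for a suitable constant $c_1$,
\begin{equation}\label{local}
\log D\ge c_1w^{2d+1}\quad\Longrightarrow\quad C\ge\tfrac14\log\min\{P,w^{\alpha-d}\}-c .
\end{equation}
Put $\varepsilon=w^{-\alpha/2}$. We may assume $\varepsilon^2\le1/(8\kappa)$, since (\ref{local}) is trivial for bounded $w$. The scheme uses no cooperation.

Partition the torus into cubes of side $w$. In a given cube, let $T_f$ be the in-cube gain matrix of subchannel $f$, with its entries rounded to $\varepsilon\mathbb{Z}[\mathrm{i}]$. Let $T^-$ denote $T$ with its off-diagonal entries negated. The matrices $T_f$ are i.i.d., and their law $p_T$ satisfies $p_T=p_{T^-}$. Form as many disjoint pairs $\{f,f'\}$ with $T_{f'}=T_f^-$ as possible. Each cube forms its own pairs, using only its in-cube gains.

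Let $n_T$ count the subchannels with $T_f=T$. A class $\{T,T^-\}$ leaves $|n_T-n_{T^-}|$ subchannels unpaired if $T\ne T^-$, and at most $\sqrt{n_T}$ if $T=T^-$. In both cases the mean is at most $\sqrt{2Dp_T}$. An entry is rounded to $z$ with probability at most $\exp(-(|z|-1)_+^2/\kappa)$, and the entries are independent. The mean fraction of unpaired subchannels is therefore at most
\[
\sqrt{2/D}\,\sum_T\sqrt{p_T}\le\sqrt{2/D}\,(c/\varepsilon^2)^{w^{2d}}\le\frac18,
\]
provided that $c_1$ is large enough.

For each pair $\{f,f'\}$, every transmitter in the cube sends one Gaussian codeword of power $P$ on both subchannels. Every receiver adds its two outputs and treats the remaining interference as noise. The effective in-cube cross gains have magnitude at most $2\varepsilon$, so their total power is at most $4w^{d-\alpha}P$. Call $(u,f)$ \emph{good} if the following hold:
\begin{enumerate}
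\item $f$ is paired with some $f'$ in the cube of $u$;
\item $u$ has depth at least $w/(16d)$ in its cube;
\item $|h_{uu}^f|^2\ge1/(8\kappa)$;
\item $\sum_v(|h_{uv}^f|^2+|h_{uv}^{f'}|^2)\le c_2w^{d-\alpha}$, where $v$ ranges over the sites outside the cube.
\end{enumerate}
Each of the first three conditions fails for a mean fraction of at most $1/8$ of the $(u,f)$. When the first two hold, the fourth fails with probability at most $1/8$ if $c_2$ is large enough. This follows from (\ref{tail}) and Markov's inequality, because these gains are independent of the pairing. So at least half of the $(u,f)$ are good on average.

For a good $(u,f)$, the effective direct gain has magnitude at least $2|h_{uu}^f|-2\varepsilon\ge(8\kappa)^{-1/2}$. The out-of-cube interference has power at most $2c_2w^{d-\alpha}P$, however the other cubes pair their subchannels. The signal-to-interference-plus-noise ratio is thus at least $\min\{P,w^{\alpha-d}\}/c$. Each codeword occupies two subchannels, which proves (\ref{local}).

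Now take the largest $w\le L$ that satisfies the hypothesis of (\ref{local}). If there is none, then $D$ is bounded and (\ref{aligned}) is trivial. Otherwise, either $w=L\ge P^{1/\alpha}$, by (\ref{extended}), or $\log w\ge\frac{1}{2d+1}\log(1+\log D)-c$. In both cases, (\ref{local}) implies (\ref{aligned}).

\subsection{Useful Facts}\label{app_facts}

The following standard facts are used above. In (F1) and (F2), $X$ is finitely supported and $\Omega\succ0$.
\begin{itemize}
\item[(F1)] The Fisher information matrix of $X+Z_I$ is $I-\Gamma(X)$. The Fisher information matrix of $X+Z_\Omega$ does not increase, in the semidefinite order, when an independent vector is added \cite{GSV,Zamir}.

\item[(F2)] For symmetric $\Delta$, the derivative of $h(X+Z_{\Omega+x\Delta})$ at $x=0$ is $\frac12\tr(\Delta\Phi)$, where $\Phi$ is the Fisher information matrix of $X+Z_\Omega$. The derivative of $I(X;\gamma X+Z_I)$ with respect to $\log\gamma$ is $\tr\Gamma(\gamma X)$ \cite{GSV,PV}.

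\item[(F3)] Let $Z$ and $G$ be jointly Gaussian standard vectors with $\|\E[ZG^T]\|\le t\le1$. If the components of $\varphi(Z)$ are square integrable and orthogonal to all affine functions of $Z$, then
\[
\E\big\|\E[\varphi(Z)\mid G]\big\|^2\le t^4\,\E\|\varphi(Z)\|^2 .
\]
To see this, diagonalize $\E[ZG^T]$ by a singular value decomposition. By Mehler's formula, conditioning on $G$ then maps each product of Hermite polynomials of total degree $r\ge2$ to the same product in $G$, multiplied by a factor of magnitude at most $t^r$.

\item[(F4)] If $G$ is an $m\times m$ matrix with i.i.d.\ $\mathcal{CN}(0,1/M)$ entries and $p\ge1$, then $(\E\|G\|^{2p})^{1/(2p)}\le c(\sqrt m+\sqrt p)/\sqrt M$ \cite{DS}.

\item[(F5)] If $X_1,\dots,X_k$ are independent given $U$, then $\sum_jI(X_j;Y\mid U)\le I(X_1,\dots,X_k;Y\mid U)$. If $O_0,\dots,O_m$ are independent given $(V,U)$, then $I(V;O_0,\dots,O_m\mid U)\le\sum_aI(V;O_a\mid U)$. Both follow from the chain rule.
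\end{itemize}

\end{document}
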